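# Spreading time of dephased wave packets in disordered chains with tunable nonlinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the disordered Klein-Gordon chain with nonlinearity $|u_l|^\sigma u_l$ when the phases of its normal modes are randomized at fixed energy. Heuristics and simulations suggest that the second moment of a wave packet then grows as $t^{2/(2+\sigma)}$. We prove that this exponent governs thermalized packets for every real $\sigma>1$, every disorder strength and every energy. The second moment of a packet of width $L$ grows at the rate $L^{-\sigma}$, and the packet spreads over its own width in a time $L^{2+\sigma}$. Both statements are upper and lower bounds that match up to logarithms. We also prove that a slightly blurred single-site excitation fills a chain of size $N$, up to logarithms, within a time $N^{2+\sigma}$. An upper bound that follows such an excitation through all scales remains open.

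## I. Introduction

In a linear chain with uncorrelated disorder all normal modes (NMs) are localized [1]. Nonlinearity couples the NMs, and simulations then show wave packets whose second moment grows as $m_2\sim t^\alpha$ [2,3]. For a nonlinearity of order $\sigma$, Refs. [3,4] predicted $\alpha=1/(1+\sigma)$ in the regime of weak chaos. They predicted $\alpha=2/(2+\sigma)$ for strong chaos, which is to be enforced whenever the NMs are explicitly dephased. Skokos and Flach [5] found numerical support for both laws in the generalized Klein-Gordon (gKG) chain, including noninteger $\sigma$.

Rigorous work has mostly treated the undephased quartic case. Localization persists for longer than any power of a small coupling [6–8]. In chains without harmonic coupling, the peak of a packet decays more slowly than any power of time [9]. These results bound spreading from one side only. With energy-conserving noise there are bounds on equilibrium conductivities [10,11]. For stochastic exchange models whose rates are postulated to scale as a power of the energy, the spectral gap has been estimated [12]. We know of no earlier two-sided bound on a spreading exponent for a disordered anharmonic chain.

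Here we derive the strong chaos exponent from the gKG Hamiltonian with dephasing. We use no kinetic approximation, no nonresonance condition and no assumption of strong disorder. The entropy method for local Gibbs states [13], Nash's inequality [14], Davies' exponential weights [15] and the transport of energy along paths [12] are borrowed ideas. Two ingredients are new. The convexity of $|u|^\sigma$ forces any two overlapping NMs to exchange energy. The entropy produced by this exchange then compensates the fast transport that local concentrations of energy could cause.

## II. The generalized Klein-Gordon model with dephasing

We take the sites $|l|\le N$ with fixed ends, and

$$
\mathcal H=\tfrac12\,p\cdot p+\tfrac12\,u\cdot Mu+\sum_lV(u_l),\qquad V(u)=\frac{|u|^{\sigma+2}}{\sigma+2}.\tag{1}
$$

Here $(Mu)_l=\tilde\epsilon_lu_l+(2u_l-u_{l+1}-u_{l-1})/W$, and the $\tilde\epsilon_l$ are independent and uniform on $[\frac12,\frac32]$. The normalized NMs satisfy $M\phi_\nu=\omega_\nu^2\phi_\nu$. We write $A_\nu=\phi_\nu\cdot u$, $v_\nu=\phi_\nu\cdot p$ and $E_\nu=(v_\nu^2+\omega_\nu^2A_\nu^2)/2$. The center $x_\nu$ is a site where $|\phi_\nu|$ is largest.

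If all NMs except $\nu$ are frozen, the remaining oscillator moves on a closed orbit of the vector field

$$X_\nu=v_\nu\partial_{A_\nu}-G_\nu\partial_{v_\nu},\qquad G_\nu=\partial\mathcal H/\partial A_\nu .$$

Each NM carries an independent Poisson clock of rate $\gamma>0$. When the clock rings, the NM is given a uniformly random phase on this orbit. Between rings the chain follows its Hamiltonian flow. With $\Pi_\nu$ the time average over the orbit, the generator is

$$
\sum_\nu\big[X_\nu+\gamma(\Pi_\nu-1)\big].\tag{2}
$$

The routine of Ref. [5] reverses $v_\nu$, which is one particular move on the same orbit. Both routines conserve $\mathcal H$ and phase space volume. In the linear chain both conserve every $E_\nu$, so all spreading is due to the nonlinearity.

We fix $E>0$ and work in the invariant set $\Omega=\{\mathcal H\le5E\}$. The second moment and the participation number are

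$$
m_2=\frac1E\Big[\sum_\nu x_\nu^2E_\nu+\sum_ll^2V(u_l)\Big],\qquad P=\frac{(\sum_\nu E_\nu)^2}{\sum_\nu E_\nu^2}.\tag{3}
$$

A *thermalized packet of width $L$* is the state of maximal entropy at given mean values of $\mathcal H$ and $m_2$. Its density on $\Omega$ is $\rho_L\propto e^{-\Psi}$, where

$$
\Psi=\frac{\pi L}{E}\mathcal H+\frac{\pi}{L}m_2=\sum_\nu\frac{E_\nu}{\theta_\nu}+\sum_l\frac{V(u_l)}{\theta(l)},\qquad
\theta(x)=\frac{E}{\pi}\frac{L}{L^2+x^2},\tag{4}
$$

and $\theta_\nu=\theta(x_\nu)$. The temperature profile $\theta$ has half width $L$ and integral $E$.

Throughout, $\sigma>1$, $N$ is large, and $N^a\le L\le N/\ln N$ with fixed $0<a<1$. Positive constants $c,C$ depend only on the fixed parameters. We put $\xi=(\ln N)^2$ and write $F\lesssim F'$ for $F\le\xi^CF'$. A quantity is *negligible* if it is smaller than every negative power of $N$.

Our only input on the disorder is the localization bound [16], valid uniformly in $N$:

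$$
\overline{\sum_\nu|\phi_\nu(l)\phi_\nu(m)|}\le Ce^{-c|l-m|},\tag{5}
$$

where the bar is the disorder average. We call a NM *attached* to site $l$ if $|\phi_\nu(l)|\ge\xi^{-2}$. Two NMs attached to a common site form a *link*. For an interval $I$, let $\mathcal M_I$ be the set of NMs attached to some site of $I$.

**Lemma 1.** *Almost surely, for all large $N$:*

*(i) $\phi_\nu(l)$ is negligible for $|l-x_\nu|>\xi$, and an interval of $n$ sites contains at most $2n+4\xi$ centers.*

*(ii) Every NM is attached to its center and belongs to $\lesssim1$ links.*

*(iii) $\mathcal M_I$ is connected by links, and $|I|\lesssim|\mathcal M_I|\lesssim|I|$.*

*Proof.* By the Markov inequality and the Borel-Cantelli lemma, the sum in (5) is eventually at most $N^4e^{-c|l-m|}$ for all $l,m$. Since $\phi_\nu(x_\nu)^2\ge1/(2N+1)$, the tails are negligible. The count of centers follows from $\sum_\nu\phi_\nu(l)^2=1$. This gives (i), and (ii) follows.

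In the identity $\sum_\nu\omega_\nu^2\phi_\nu(l)\phi_\nu(l+1)=-1/W$ only $C\xi$ terms are not negligible. Hence some NM is attached to both $l$ and $l+1$, which gives connectedness. A NM is attached to at most $2\xi+1$ sites, and together with (i) this gives the size of $\mathcal M_I$. ∎

We measure the energy near a NM by

$$
q_\nu=v_\nu^2+G_\nu^2,\qquad e_\nu=q_\nu+\max_{|l-x_\nu|\le\xi}u_l^2+N^{-2}.\tag{6}
$$

The last term absorbs negligible tails. On $\Omega$ we have $e_\nu\le C$, and the Hessian of the potential energy lies between $\frac12$ and $C$. All single-mode orbits therefore have periods between $c$ and $C$.

Suppose that one or two NMs move and the others are frozen. Their energy $k$ above its minimum is comparable to the sum of their $q_\nu$, and their amplitudes vary by at most $C\sqrt k$. The sum of their $e_\nu$ thus varies only by a bounded factor at fixed $k$.

With maxima taken over $|x_\mu-x_\nu|\le3\xi$, we also have

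$$
E_\nu\lesssim e_\nu,\qquad e_\nu\lesssim N^{-2}+\max_\mu E_\mu,\qquad e_\nu\lesssim N^{-2}+\max_\mu q_\mu.\tag{7}
$$

The first two bounds follow from Lemma 1 and $|V'(u_l)|\le C|u_l|$. For the third, write $\sum_\mu G_\mu\phi_\mu=(M+D)u$ with $D=\mathrm{diag}(|u_l|^\sigma)\ge0$. Each diagonal entry of $M+D$ exceeds the sum of the off-diagonal moduli in its row by at least $\frac12$. The Neumann series then gives $|(M+D)^{-1}_{lm}|\le Ce^{-c|l-m|}$, and the bound follows.

## III. Different dynamical regimes

A packet can stay close to its thermal profile, or it can collect part of its energy in hot spots. To separate the two situations we put

$$
Y=\sum_\nu(E_\nu/\theta_\nu-\xi)_+,\qquad\delta=\xi^{-A}.
$$

The constant $A$ is fixed in Lemma 4, and no constant $C$ before that point depends on it. We call a state *condensed* if $Y>\delta L$ and *nearly thermal* otherwise. Let $\chi$ be the indicator of the condensed states.

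Let $\Gamma$ be the Gaussian density proportional to $\exp(-\sum_\nu E_\nu/\theta_\nu)$. Under $\Gamma$ the $E_\nu/\theta_\nu$ are independent standard exponential variables. By Lemma 1, $u_l$ has variance at most $C\theta(l)$ and $\sum_\nu\theta_\nu=E+o(1)$. Hence $\mathcal H$ has mean $E+o(1)$. Because $\sigma>1$, the mean of $\sum_lV(u_l)/\theta(l)$ is at most $C\sum_l\theta(l)^{\sigma/2}\le C\sqrt L$.

By the Markov inequality, with probability at least $\frac12$ both $\mathcal H\le5E$ and $\sum_lV(u_l)/\theta(l)\le C\sqrt L$. This bounds the normalization of $\rho_L$ and gives

$$
\rho_L\le e^{C\sqrt L}\,\Gamma.\tag{8}
$$

The mean of $e^{Y/2}$ under $\Gamma$ is $(1+e^{-\xi})^{2N+1}\le2$. Condensed states are therefore initially rare:

$$
\int\chi\rho_L\le e^{-\delta L/3}.\tag{9}
$$

In a nearly thermal state $E_\nu\le2\delta L\theta_\nu$. With $w_\nu=1+|x_\nu|/L$, Eq. (7) then gives

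$$
e_\nu\lesssim\delta L\theta_\nu,\qquad w_\nu e_\nu\lesssim\delta.\tag{10}
$$

The contribution of a NM to spreading is

$$
X_\nu\Psi=v_\nu\sum_l\Big(\frac1{\theta(l)}-\frac1{\theta_\nu}\Big)\phi_\nu(l)V'(u_l).
$$

Let $s_\nu$ be the maximum of $|X_\nu\Psi|$ on the orbit of $X_\nu$ through the current state. Since $|(1/\theta)'(x)|\le C(1+|x|/L)$ and the period is bounded,

$$
s_\nu\lesssim w_\nu e_\nu^{1+\sigma/2},\qquad|\Psi-\Pi_\nu\Psi|\le Cs_\nu.\tag{11}
$$

If $e_\nu$ were of order $\theta_\nu$ everywhere, $\sum_\nu s_\nu^2$ would be of order $L^{-1-\sigma}$ up to logarithms. Even a nearly thermal state can contain hot spots that make this sum far larger. Controlling them is the main difficulty of the upper bound.

## IV. Spreading of wave packets

### A. Theoretical predictions

References [3–5] conjecture that a thermalized packet of energy density $\epsilon\sim1/L$ diffuses at the rate $\epsilon^\sigma\mathcal P^2$, where $\mathcal P$ is a resonance probability. Weak chaos means $\mathcal P\sim\epsilon^{\sigma/2}$, while dephasing is taken to give $\mathcal P=1$. A packet obeying $m_2\sim t^\alpha$ spreads over its own width $L$ in a time $T_L\sim L^{2/\alpha}$. The prediction with dephasing is therefore

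$$
\dot m_2\sim L^{-\sigma},\qquad T_L\sim L^{2+\sigma},\tag{12}
$$

while weak chaos gives $T_L\sim L^{2+2\sigma}$. The exponents fitted with dephasing in Ref. [5], for $0.2\le\sigma\le4$, lie slightly below $2/(2+\sigma)$.

### B. Rigorous results

Let $\mathbb E$ denote the average over the initial state and the dephasing, at fixed disorder. For a packet started from $\rho_L$, define

$$
\Delta(t)=\mathbb E[m_2(t)-m_2(0)],\qquad T_L=\inf\{t:\Delta(t)=L^2\}.
$$

We use the increment because the tails of $\theta$ add a term of order $LN$ to $m_2(0)$.

**Theorem 1.** *Let $\sigma>1$, $W,\gamma,E>0$ and $0<a<1$. There is a constant $B$ such that, for almost every disorder realization, all large $N$ and all $L$ with $N^a\le L\le N(\ln N)^{-B}$,*

$$
(\ln N)^{-B}L^{2+\sigma}\le T_L\le(\ln N)^{B}L^{2+\sigma},\tag{13}
$$

$$
(\ln N)^{-B}\frac{t}{L^\sigma}\le\Delta(t)\le(\ln N)^{B}\frac{t}{L^\sigma}\qquad(0\le t\le T_L).\tag{14}
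$$

**Theorem 2.** *Let $\sigma>1$ and $W,\gamma,E,J>0$. There is a constant $B$ such that the following holds almost surely for all large $N$. If the initial density is at most $N^{JN}$ and is supported in $E/2\le\mathcal H\le5E$, then*

$$
\frac1t\int_0^t\mathbb E\big[P(t')^{-1-\sigma}\big]dt'\le(\ln N)^B\Big(\frac Nt+N^{-1-\sigma}\Big).\tag{15}
$$

#### 1. Techniques

For a bounded function $g\ge0$ on $\Omega$ we write $f=g^2$ and

$$
\langle F\rangle=\int Ff,\qquad\mathcal D_\nu=\int(g-\Pi_\nu g)^2,\qquad\mathcal D=\sum_\nu\mathcal D_\nu.
$$

Let $b\ge0$ be constant on the orbits of $X_\nu$. Since $\Pi_\nu|f-\Pi_\nu f|\le2\Pi_\nu|g^2-(\Pi_\nu g)^2|$, the Cauchy-Schwarz inequality gives

$$
\int b\,|f-\Pi_\nu f|\le4\,\mathcal D_\nu^{1/2}\langle b^2\rangle^{1/2}.\tag{16}
$$

The same expression bounds $|\langle\Theta\rangle|$ whenever $\Pi_\nu\Theta=0$ and $|\Theta|\le b$.

If $f=f_t$ is the density of the process, its entropy $S=-\int f\ln f$ obeys

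$$
\dot S=\gamma\sum_\nu\int(f-\Pi_\nu f)(\ln f-\ln\Pi_\nu f)\ge4\gamma\,\mathcal D.\tag{17}
$$

We used $(x-y)(\ln x-\ln y)\ge4(\sqrt x-\sqrt y)^2$ and the fact that $\Pi_\nu$ is an orthogonal projection. Balance equations are understood in integrated form. They hold because $\Omega$ is compact, the flow is $C^1$ and preserves volume, and the jump operators are bounded. If $f$ vanishes somewhere, one adds a constant and lets it tend to zero.

Now take a link $\{\mu,\nu\}$, freeze all other NMs and fix $\mathcal H$. This defines a three-dimensional surface $\Sigma$. Let $k$ be the energy of the pair above its minimum and $\bar e=\max_\Sigma(e_\mu+e_\nu)$. Let $\Pi_{\mu\nu}$ be the average over $\Sigma$ with respect to the Liouville measure. The next lemma is proved in the Appendix.

**Lemma 2.** *For every link and every such surface,*

$$
k^{1+\sigma}\int_\Sigma|f-\Pi_{\mu\nu}f|\lesssim\bar e^{\,1+\sigma/2}\int_\Sigma\big(|f-\Pi_\mu f|+|f-\Pi_\nu f|\big).\tag{18}
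$$

From it we obtain an inequality of Nash type.

**Lemma 3.** *Let $I$ be an interval with $n=|\mathcal M_I|\ge2$, and let $\tau\ge0$. With all sums taken over $\mathcal M_I$, put $Q_I=\sum q_\nu^{2+\sigma}$ and $Z=\sum(v_\nu^2-\tau)_+$. Then*

$$
\langle Q_I\rangle\lesssim\mathcal D^{1/2}\Big\langle\sum(Z+e_\nu)^2e_\nu^{2+\sigma}\Big\rangle^{1/2}+n\big\langle(\tau+Z/n)^{2+\sigma}\big\rangle.\tag{19}
$$

*Proof.* Put $\psi_\nu=(v_\nu^2-\tau)_+$ and $\Phi_\nu=|v_\nu|^{2+2\sigma}$. For distinct $\lambda,\kappa\in\mathcal M_I$, choose a self-avoiding path of links $\lambda=\nu_0,\nu_1,\dots,\nu_r=\kappa$ in $\mathcal M_I$.

On a surface of the first link, the Liouville measure is uniform in the two amplitudes and in the direction of $(v_\lambda,v_{\nu_1})$. The kinetic energy exceeds $k/2$ on a fixed fraction of it. Hence $\Pi_{\lambda\nu_1}(\psi_\lambda\Phi_{\nu_1})\ge ck^{2+\sigma}-C\tau k^{1+\sigma}$. Since $q_\lambda\le Ck$, Young's inequality gives

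$$
q_\lambda^{2+\sigma}\le C\tau^{2+\sigma}+C\,\Pi_{\lambda\nu_1}(\psi_\lambda\Phi_{\nu_1}).
$$

We expand the last term along the path:

$$
\Pi_{\lambda\nu_1}(\psi_\lambda\Phi_{\nu_1})=\psi_\lambda\Phi_\kappa+(\Pi_{\lambda\nu_1}-1)(\psi_\lambda\Phi_{\nu_1})+\sum_{i=1}^{r-1}\psi_\lambda(\Phi_{\nu_i}-\Phi_{\nu_{i+1}}).
$$

Every term after the first has zero average on the surfaces of its link. For the terms in the sum, this holds because $\lambda$ is not in the link and the measure is symmetric under exchange of the two momenta.

Sum over $\lambda$, average over $\kappa$, and collect the terms belonging to each link $j$:

$$
Q_I\le Cn\tau^{2+\sigma}+\frac{CZ}{n}\sum_\kappa\Phi_\kappa+\sum_j\Theta_j.
$$

Here $\Pi_j\Theta_j=0$. A path uses each link at most once, so

$$
|\Theta_j|\le C(Z_j+k_j)k_j^{1+\sigma},\qquad Z_j=\sum_{\lambda\notin j}\psi_\lambda\le Z.
$$

This bound is constant on the surfaces of $j=\{\mu,\nu\}$. Apply (18) to $\langle\Theta_j\rangle=\int\Theta_j(f-\Pi_jf)$, and then apply (16):

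$$
|\langle\Theta_j\rangle|\lesssim(\mathcal D_\mu+\mathcal D_\nu)^{1/2}\big\langle(Z+e_\mu+e_\nu)^2(e_\mu+e_\nu)^{2+\sigma}\big\rangle^{1/2}.
$$

Each NM belongs to $\lesssim1$ links, so summing over $j$ with the Cauchy-Schwarz inequality gives the first term of (19). By Young's inequality, the term containing $\sum_\kappa\Phi_\kappa$ is at most $\frac12Q_I+Cn(Z/n)^{2+\sigma}$. ∎

Take for $I$ the whole chain and $\tau=0$. Then $Z,e_\nu\le C$, and (7) gives $\sum_\nu e_\nu^{2+\sigma}\lesssim Q_I+N^{-1-\sigma}$. Solving (19) for $\sum_\nu\langle e_\nu^{2+\sigma}\rangle$, we find for every probability density $f$

$$
\sum_\nu\langle E_\nu^{2+\sigma}\rangle\lesssim\mathcal D+N^{-1-\sigma}.\tag{20}
$$

A weighted version controls the hot spots.

**Lemma 4.** *If $A$ is large enough, then $s_\nu\le1$ in every nearly thermal state, and for every $g$*

$$
\sum_\nu\langle s_\nu^2\rangle\le\xi^{-1}\mathcal D+\xi^CL^{-1-\sigma}\langle1\rangle+N^C\langle\chi\rangle.\tag{21}
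$$

*Proof.* By (10) and (11), $s_\nu\lesssim\delta$ when $\chi=0$. This gives the first claim for large $A$. By (11) it remains to bound $\mathcal S=\sum_\nu w_\nu^2e_\nu^{2+\sigma}$.

Divide the chain into $O(\ln N)$ dyadic intervals $I$, each of length comparable to $R=L+\mathrm{dist}(I,0)$. On $\mathcal M_I$, $w_\nu$ is comparable to $R/L$ and $\theta_\nu$ to $L/R^2$. By (7),

$$
\mathcal S\lesssim\sum_I(R/L)^2Q_I+L^{-1-\sigma}.
$$

We apply Lemma 3 in $I$ with $\tau=2\xi\max_{\mathcal M_I}\theta_\nu$. Since $v_\nu^2\le2E_\nu$, we have $Z\le CYL/R^2$. With (10), a nearly thermal state therefore satisfies

$$
(R/L)(Z+e_\nu)\lesssim\delta,\qquad\tau+Z/n\lesssim L/R^2.
$$

In a condensed state all the quantities involved are at most $N^C$. We also have $(R/L)^2R\,(L/R^2)^{2+\sigma}\le L^{-1-\sigma}$. Multiplying (19) by $(R/L)^2$ and summing over $I$ gives

$$
\langle\mathcal S\rangle\lesssim\mathcal D^{1/2}\big(\delta^2\langle\mathcal S\rangle+N^C\langle\chi\rangle\big)^{1/2}+L^{-1-\sigma}\langle1\rangle+N^C\langle\chi\rangle.
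$$

By Young's inequality, $\langle\mathcal S\rangle\lesssim\delta^2\mathcal D+L^{-1-\sigma}\langle1\rangle+N^C\langle\chi\rangle$. The implied power of $\xi$ does not depend on $A$, so (21) follows for large $A$. ∎

#### 2. Subdiffusive spreading

We now prove Theorem 1. On $\Omega$ we have $\ln\rho_L=-\Psi+\mathrm{const}$. Since $\mathcal H$ is conserved, the mean of $\Psi$ increases by $\pi\Delta(t)/L$. With (17) this gives

$$
\int f_t\ln\frac{f_t}{\rho_L}+4\gamma\int_0^t\mathcal D\,dt'\le\frac{\pi\Delta(t)}{L}.\tag{22}
$$

Both terms on the left are nonnegative.

*Step 1: the packet does not condense.* Consider a copy of the process that is killed at rate $\kappa\chi$, and also whenever the clock of a NM with $s_\nu>1$ rings. By Lemma 4 it is killed only in condensed states. Its density $\tilde f_t\le f_t$ solves

$$
\partial_t\tilde f=\sum_\nu\big[-X_\nu\tilde f+\gamma(1_{s_\nu\le1}\Pi_\nu\tilde f-\tilde f)\big]-\kappa\chi\tilde f.
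$$

In this step the notation $\langle\cdot\rangle$ and $\mathcal D$ refers to $g=\tilde f/\sqrt{\rho_L}$. With $h_\nu=(\Psi-\Pi_\nu\Psi)/2$,

$$
\frac d{dt}\langle1\rangle=\sum_\nu\langle X_\nu\Psi\rangle+2\gamma\sum_\nu\int\big[1_{s_\nu\le1}\Pi_\nu(ge^{h_\nu})\Pi_\nu(ge^{-h_\nu})-g^2\big]-2\kappa\langle\chi\rangle.
$$

Since $\Pi_\nu X_\nu\Psi=0$, Eq. (16) gives $\langle X_\nu\Psi\rangle\le\gamma\mathcal D_\nu+C\langle s_\nu^2\rangle$. On an orbit with $s_\nu\le1$, Eq. (11) gives

$$
\Pi_\nu(ge^{h_\nu})\Pi_\nu(ge^{-h_\nu})\le[\Pi_\nu(g\cosh h_\nu)]^2\le(1+Cs_\nu^2)(\Pi_\nu g)^2.
$$

Each integral is therefore at most $-\mathcal D_\nu+C\langle s_\nu^2\rangle$. Using Lemma 4 and taking for $\kappa$ a sufficiently large power of $N$, we obtain

$$
\frac d{dt}\langle1\rangle\le-\gamma\mathcal D+C\sum_\nu\langle s_\nu^2\rangle-2\kappa\langle\chi\rangle\le K\langle1\rangle,\qquad K=\xi^CL^{-1-\sigma}.
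$$

Thus $\int\tilde f_t^2/\rho_L\le e^{Kt}$. By (9) and the Cauchy-Schwarz inequality,

$$
\int\chi\tilde f_t\le e^{Kt/2-\delta L/6}\le e^{-\delta L/12}\qquad\text{for }t\le t_*:=\frac{\delta L}{6K}.
$$

The total killing rate is at most $N^C\chi$, and $t_*\le N^C$. The mass killed before $t_*$ is therefore negligible, and so is $\int\chi f_t$ for $t\le t_*$.

*Step 2: upper bound on $\Delta$.* We return to $g=\sqrt{f_t}$. The function $X_\nu\Psi+\gamma(\Pi_\nu-1)\Psi$ has zero orbit average and is bounded by $Cs_\nu$. By (16), Lemma 4 and Step 1, for $t\le t_*$,

$$
\frac\pi L\dot\Delta\le\gamma\mathcal D+C\sum_\nu\langle s_\nu^2\rangle\le2\gamma\mathcal D+CK.
$$

By (22), the time integral of $2\gamma\mathcal D$ is at most $\pi\Delta/(2L)$. Hence

$$
\Delta(t)\le CLKt\lesssim tL^{-\sigma}\qquad(t\le t_*).
$$

Since $CLKt_*=C\delta L^2/6<L^2$, we have $T_L\ge t_*\gtrsim L^{2+\sigma}$. For $t_*\le t\le T_L$ we have $\Delta(t)\le L^2\lesssim tL^{-\sigma}$. This proves the lower bound in (13) and the upper bound in (14).

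*Step 3: lower bound on $\Delta$.* By Lemma 1, at least $L$ NMs are centered in $[-L,L]$. Hence $\Gamma$ gives probability at most $e^{-L}$ to $\mathcal H\le c$ when $c$ is small, and (8) shows that $\mathbb E\mathcal H\ge c$. Since $V(u_l)\le Cu_l^2$ on $\Omega$, it follows that $\sum_\nu\langle E_\nu\rangle\ge c$ at all times.

Let $t\le T_L$. By (8) and (22), the entropy of $f_t$ relative to $\Gamma$ is at most $CL$. For $r\ge1$ let $E_{\rm out}$ be the sum of the $E_\nu$ with $|x_\nu|>rL$, and put $\beta=1/(2\theta(rL))$. The entropy inequality gives

$$
\beta\langle E_{\rm out}\rangle\le CL+\ln\int e^{\beta E_{\rm out}}\Gamma\le CL+2\beta\sum_{|x_\nu|>rL}\theta_\nu.
$$

Hence $\langle E_{\rm out}\rangle\le C/r$. For a large constant $r$, the $O(L)$ NMs with $|x_\nu|\le rL$ thus carry a mean energy of at least $c$. Hölder's inequality gives $\sum_\nu\langle E_\nu^{2+\sigma}\rangle\ge cL^{-1-\sigma}$.

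For large $B$ the condition $L\le N(\ln N)^{-B}$ makes the last term of (20) irrelevant, so $\mathcal D\gtrsim L^{-1-\sigma}$. Equation (22) now gives $\Delta(t)\gtrsim tL^{-\sigma}$ for all $t\le T_L$. As $\Delta\le L^2$ on this interval, $T_L\lesssim L^{2+\sigma}$. Theorem 1 follows. ∎

#### 3. Single-site excitations

To prove Theorem 2, note that $S(0)\ge-JN\ln N$ and $S(t)\le\ln|\Omega|\le CN$. Thus (17) gives $\int_0^\infty\mathcal D\,dt\le CN\ln N$. Jensen's inequality with the weights $E_\nu/\sum_\mu E_\mu$, together with $\sum_\mu E_\mu\ge c$, gives $P^{-1-\sigma}\le C\sum_\nu E_\nu^{2+\sigma}$. The time average of (20) is then (15). ∎

The theorem covers the initial state of Ref. [5], $p_0=\sqrt{2E}$, once every coordinate is given an independent uniform error of size $N^{-j}$. The fixed exponent $j\ge1$ can be arbitrarily large.

At a uniformly random time in $[0,N^{2+\sigma}]$ we then have $P\gtrsim N$ with probability tending to one. The variance of the NM energy distribution is at least $cP^2$ for large $P$, so it is $\gtrsim N^2$. The excitation thus fills the chain within the strong chaos time, and there is no permanent selftrapping at any energy.

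## V. Summary and discussion

We have proved the strong chaos relations (12) for thermalized packets in the dephased gKG chain, with upper and lower bounds that match up to logarithms. They hold for every real $\sigma>1$, every disorder strength, every energy and every dephasing rate. In particular, a law $m_2\sim t^\alpha$ can describe the spreading times of these packets only if $\alpha=2/(2+\sigma)$. This replaces the fitted dephasing exponent of Ref. [5] by a theorem in that setting. The proof also identifies a mechanism: the convexity of $|u|^\sigma$ couples overlapping NMs whatever their frequencies are.

The results have three limits.

1. Theorem 1 follows a thermalized packet of each width for one spreading time. It does not show that a single-site excitation stays thermalized through all scales. For such data we obtain only the lower bound on spreading in Theorem 2.
2. We randomize phases completely. The sign reversals of Ref. [5] may be added without changing either theorem, since they conserve $\Psi$, cannot lower $S$ and cannot raise $\int\tilde f^2/\rho_L$. Sign reversals alone are not covered.
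3. We make no claim for $\sigma\le1$ or for the chain without dephasing.

## Appendix: Energy exchange between two nonlinear oscillators

We prove Lemma 2. Measure the two amplitudes from the minimum of the potential, divide amplitudes and momenta by $\sqrt k$, and divide energies by $k$. Call the new variables $(a,p)$ for $\mu$ and $(b,p')$ for $\nu$. Then

$$
\Sigma=\{\tfrac12p^2+\tfrac12p'^2+U(a,b)=1\},\qquad d\Sigma=da\,dp\,db/|p'|.
$$

Here $U\ge U(0,0)=0$, and the Hessian of $U$ lies between $\frac12$ and $C$ on $\{U\le1\}$. Let $\mathcal R$ be the integral on the right of (18), taken in these variables.

We will use the following *transfer rule*. Consider a family of closed orbits, and a function $\hat f$ constant on each of them. Suppose that every orbit meeting a set $F$ spends a fraction at least $c$ of its period in a set $F'$. Then for any constant $m$,

$$
\int_F|f-m|\le C\int_{F'}|f-m|+C\int|f-\hat f|.
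$$

Indeed, $\int_F|\hat f-m|\le c^{-1}\int_{F'}|\hat f-m|$, and the triangle inequality does the rest.

**1. Convexity.** Fix a small constant $\eta>0$ and put $y_l=\eta\sqrt k\,\phi_\nu(l)$. The second difference of $U_{aa}$ in $b$, with step $\eta$, equals

$$
(\sigma+1)\sum_l\phi_\mu(l)^2\big(|u_l+y_l|^\sigma+|u_l-y_l|^\sigma-2|u_l|^\sigma\big).
$$

Each bracket equals $\sigma(\sigma-1)\int_{-|y_l|}^{|y_l|}(|y_l|-|y|)\,|u_l+y|^{\sigma-2}dy$ and is nonnegative. Keep only a site to which both NMs are attached. Its bracket is at least $c|y_l|^\sigma$ if $\sigma\ge2$, and at least $cy_l^2\,\bar e^{\,\sigma/2-1}$ if $1<\sigma<2$. Since $k\le C\bar e$, in both cases the second difference is at least

$$
\omega:=\xi^{-C}k^{1+\sigma}\bar e^{\,-1-\sigma/2},\tag{A1}
$$

and we may take $\omega\le1$. The same holds with $\mu$ and $\nu$ exchanged. It suffices to find a constant $m$ with $\int_\Sigma|f-m|\le C\mathcal R/\omega$.

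**2. Reduction to the plane.** The function $\varphi=\Pi_\nu f$ depends only on $(a,p)$. For $p'>0$, the function $\Pi_\mu f$ depends only on $b$ and on $H_b=p^2/2+U(a,b)$. Call it $\varphi_b(H_b)$. Since $|p'|\le\sqrt2$,

$$
\int db\int_{H_b<1}|\varphi-\varphi_b(H_b)|\,da\,dp\le C\mathcal R.
$$

We can therefore choose $b_0\in[-\eta,\eta]$ so that the inner integral is at most $C\mathcal R$ at $b_0$ and at $b_\pm=b_0\pm\eta$.

Write $U_i(a)=U(a,b_i)$ for $i\in\{-,0,+\}$. Shift $a$ so that $U_0$ is minimal at $a=0$, and subtract constants so that $U_i(0)=0$. These changes are $O(\eta)$. With $H_i=p^2/2+U_i(a)$ and the functions $\varphi_i$ redefined accordingly,

$$
\sum_i\int_{H_i<0.95}|\varphi-\varphi_i(H_i)|\,da\,dp\le C\mathcal R.\tag{A2}
$$

Put $d_\pm=U_\pm-U_0$, $d=d_++d_-$ and $\zeta=\max_\pm|d_\pm'(0)|\le C\eta$. Near $a=0$ we have $|d_\pm(a)|\le\zeta|a|+Ca^2$, and $d''\ge\omega$ by (A1).

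**3. Exchange at one energy scale.** Let $c_1$ be a small constant, fixed in part 4. Consider the scales $r=r_j=0.8\cdot2^{-j}$, $j\ge0$, with $r\ge c_1\zeta^2$. For a small constant $\epsilon$ depending on $c_1$, we have $|d_\pm|+U_0\le r/100$ on the window $|a|\le\lambda:=\epsilon\sqrt r$.

Let $\mathcal R_j$ be the part of the left side of (A2) coming from $|a|\le\lambda$ and $r/8\le H_0\le1.1r$. These regions have bounded overlap, so $\sum_j\mathcal R_j\le C\mathcal R$. Define

$$
\varrho(a)=\sum_\pm\int_{r/8}^{1.1r}|\varphi_0(h)-\varphi_\pm(h+d_\pm(a))|\,dh.
$$

For $h=H_0$ we have $da\,dh\le C\sqrt r\,da\,dp$. Comparing both functions with $\varphi$ gives $\int_{-\lambda}^{\lambda}\varrho\,da\le C\sqrt r\,\mathcal R_j$.

Let $I_j=[r/4,r]$, and let $\mathcal N(s)$ be the integral of $|\varphi_0(h+s)-\varphi_0(h)|$ over those $h$ with $h,h+s\in I_j$. Then $\mathcal N(ns)\le n\mathcal N(s)$ for positive integers $n$.

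For $a,a'$ in the window, pass from $h$ to $h+d_+(a)-d_+(a')$ through $\varphi_+$. Then add $d_-(a)-d_-(a')$ by passing through $\varphi_-$. All the values of $H_0$ involved stay in $[r/8,1.1r]$, so

$$
\mathcal N\big(d(a)-d(a')\big)\le\varrho(a)+\varrho(a').\tag{A3}
$$

Choose $|a'|\le\lambda/2$ with $\varrho(a')\le C\mathcal R_j$. After a reflection we may assume $d'(a')\ge0$. The function $\hat d(y)=d(a'+y)-d(a')$ is convex and increasing on $[0,\lambda/2]$, and $\hat d(y)\ge\omega y^2/2$. Since

$$
\int_{\lambda/4}^{\lambda/2}\frac{\hat d'}{\hat d^{\,2}}\,dy\le\frac1{\hat d(\lambda/4)}\le\frac{32}{\omega\lambda^2},
$$

there is $y_0\in[\lambda/4,\lambda/2]$ with $\hat d'(y_0)/\hat d(y_0)^2\le C/(\omega r^{3/2})$.

Put $s_0=\hat d(y_0)\le r$. The substitution $s=\hat d(y)$ and (A3) give $\int_0^{s_0}\mathcal N\le C\hat d'(y_0)\sqrt r\,\mathcal R_j$. With $n=\lceil r/s_0\rceil$ it follows that

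$$
\int_0^r\mathcal N\,ds\le n^2\int_0^{s_0}\mathcal N\,ds\le Cr\,\mathcal R_j/\omega.
$$

If $\bar\varphi_j$ is the mean of $\varphi_0$ on $I_j$, we conclude that $\int_{I_j}|\varphi_0-\bar\varphi_j|\,dh\le C\mathcal R_j/\omega$.

**4. Joining the scales.** Consecutive intervals $I_j$ overlap on a length $r_j/4$. Hence

$$
|\bar\varphi_j-\bar\varphi_{j+1}|\le\frac{C(\mathcal R_j+\mathcal R_{j+1})}{\omega r_j}.
$$

Put $m=\bar\varphi_0$. Summing the geometric series gives $\sum_jr_j|\bar\varphi_j-m|\le C\mathcal R/\omega$. The orbits of $H_0$ have bounded period, so with (A2) we obtain

$$
\int_{c_1\zeta^2\le H_0\le0.8}|\varphi-m|\,da\,dp\le C\mathcal R/\omega.\tag{A4}
$$

If $\zeta>0$, the disc $H_0<c_1\zeta^2$ remains. Choose $i$ with $|U_i'(0)|=\zeta$. The minimum $a_i$ of $U_i$ satisfies $c\zeta\le|a_i|\le2\zeta$. We fix $c_1$ so small that the disc lies in $|a|<|a_i|$.

An orbit of $H_i$ that meets the disc stays in $H_0\le C\zeta^2\le0.8$. It spends a fixed fraction of its period beyond $a_i$, and hence outside the disc. The transfer rule and (A2) therefore extend (A4) to the whole set $H_0\le0.8$.

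**5. Return to the surface.** The projection of $d\Sigma$ onto $(a,p)$ has as its density the period of $X_\nu$, which is bounded. So $\int|f-m|\,d\Sigma\le C\mathcal R/\omega$ on the part of $\Sigma$ where $H_0\le0.8$.

For a small constant $\epsilon_0$, this part contains $\{U\le\epsilon_0,\ p^2/2\le0.6\}$. Exchanging the two NMs gives the same bound on $\{U\le\epsilon_0,\ p'^2/2\le0.6\}$, with another constant in place of $m$. The two sets overlap in measure at least $c$, so the two constants differ by at most $C\mathcal R/\omega$. The two sets also cover $\{U\le\epsilon_0\}$, so the bound holds there with the single constant $m$.

Finally, let $\epsilon_0\le z\le1$ and consider a point of $\Sigma$ with $z/2\le U\le z$. Strong convexity gives $|\nabla U|^2\ge U$, so $U_a^2\ge z/4$ or $U_b^2\ge z/4$. Along the orbit of the corresponding NM, $U$ falls to $(1-2c_2)z$ or lower, for a small constant $c_2$. It stays below $(1-c_2)z$ on an amplitude interval of length at least $c\sqrt z$, and hence for a fixed fraction of the period.

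The transfer rule, applied to both families of orbits, extends the bound from $\{U\le(1-c_2)z\}$ to $\{U\le z\}$. A bounded number of such steps covers $\Sigma$. Thus

$$
\int_\Sigma|f-\Pi_{\mu\nu}f|\le2\int_\Sigma|f-m|\le C\mathcal R/\omega,
$$

which by (A1) is (18). ∎
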